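\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, geometry, stmaryrd}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\A{\mathcal A}
\renewcommand\L{\mathcal L}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\U{\mathbb U}
\newcommand\V{\mathbb V}
\newcommand\h{h_{\mathrm{top}}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the irreducibility threshold\\ for the computability of subshift entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gangloff and Hellouin de Menibus showed that the series $\sum f(n)/n^2$ governs the computability of entropy for decidable subshifts with irreducibility rate $f$. We give a short, self-contained proof of their theorem in every dimension. In the divergent case, their recursive construction is replaced by a subshift defined by one explicit rule. Its irreducibility follows from the pigeonhole principle, and its entropy from a direct count.
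\end{abstract}

\section{Introduction}

The entropy of a subshift with decidable language can be approached from above by counting patterns. In general one cannot tell how good the approximation is. Simonsen \cite{Simonsen} proved that no algorithm computes the entropy of these subshifts, and Hertling and Spandl \cite{Hertling} realized every upper-semi-computable ($\Pi_1$-computable) number in $[0,1]$ as such an entropy. Hochman and Meyerovitch \cite{HM} found that the entropies of multidimensional subshifts of finite type are likewise the nonnegative $\Pi_1$-computable numbers. In both settings, entropy becomes computable if patterns can be glued across a gap of constant size \cite{Spandl, HM}.

Gangloff and Hellouin de Menibus \cite{GH} allowed a gap $f(n)$ between patterns of diameter $n$, and found how fast $f$ may grow before computability is lost.

\begin{main}[\cite{GH}; Theorems~\ref{thm:under} and~\ref{thm:above} below]
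Let $d\ge1$ and let $f:\N\to\N$ be nondecreasing.
\begin{enumerate}
\item Suppose that $\sum_n f(n)/n^2$ converges at a computable rate. Then the entropy of $f$-irreducible decidable $\Z^d$-subshifts is computed by an algorithm. The same holds for $f$-block gluing ones.
\item Suppose that $f$ is computable and $\sum_n f(n)/n^2=+\infty$. Then the entropies of $f$-irreducible decidable $\Z^d$-subshifts are precisely the nonnegative $\Pi_1$-computable numbers, and no algorithm computes the entropy on this class.
\end{enumerate}
\end{main}

The computability of $f$ in the second part is assumed in the realization theorem of \cite[Section~3.3]{GH}, although it is omitted in the introduction there. Remark~\ref{rem:computable} shows that it cannot be dropped.

The difficulty lies in the second part. The proof in \cite{GH}, which is the only one we know of, uses the bounded density shifts of Stanley \cite{Stanley}. Their density bound is lowered step by step, under two competing conditions: the entropy must stay above the target, and gluing must remain possible. Each step calls the algorithm of the first part on several intermediate subshifts. Further estimates then show that the process reaches the target.

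We avoid this competition by constraining only what cannot result from gluing. Call \emph{$n$-chain} a set of $2n+1$ integers whose gaps are all smaller than $f(n)$. Gluing two patterns and padding with zeros never creates a new chain of nonzero symbols, so a condition imposed on chains is automatically compatible with $f$-irreducibility. We require each $n$-chain to lie in a translate of a periodic set whose density is given by the $n$th approximation of the target entropy. The divergence of the series makes long chains unavoidable in sets of positive density, and this is why the rule is enough to fix the entropy. Table~\ref{table} compares the two proofs.

\begin{table}[htp]
\centering
{\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l||p{6cm}|p{4.4cm}|}
\hline
& In \cite{GH} & Here\\
\hline\hline
Parameters & chosen recursively, by approximating the entropies of intermediate subshifts & read off the approximations of the target\\
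\hline
Irreducibility & concavity estimates, and equivalence with block gluing in dimension one & pigeonhole principle\\
\hline
Entropy & perturbation estimate, binomial bounds, and analysis of the recursion & one lemma on gaps, and a direct count\\
\hline
\end{tabular}}
\caption{\label{table}The steps of the construction in the divergent case.}
\end{table}

Several ingredients come from earlier work. Our nested periodic sets are, up to the choice of base, those used by Kulczycki, Kwietniak and Li \cite{KKL} to obtain subshifts of arbitrary entropy; densities along Toeplitz sequences play a similar role in \cite{HM}. Gluing with runs of zeros is a standard device \cite{Stanley, Pavlov, GH, LTY}. The doubling argument for the first part and the passage to higher dimension follow \cite{GH}. The series itself goes back to the work of de Bruijn and Erd\H{o}s on nearly subadditive sequences \cite{dBE}, where its sharpness was proved by F\"uredi and Ruzsa \cite{FR}. Our contribution is the rule on chains and its analysis. The proofs below do not rely on any result of these papers.

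\section{Definitions}

\subsection{Subshifts}

Let $\A=\{0,\dots,q-1\}$ with $q\ge2$. A \textbf{subshift} is a nonempty, closed, translation-invariant subset $\Sigma$ of $\A^{\Z^d}$. A \textbf{pattern} is an element of $\A^\U$, where the \textbf{support} $\U\subset\Z^d$ is finite. It is \textbf{admissible} if it is the restriction of a configuration of $\Sigma$. We write $\L_\U(\Sigma)$ for the set of admissible patterns with support $\U$, and $\L_n(\Sigma)$ when $\U=\llbracket0,n-1\rrbracket^d$. A site of a pattern or configuration is \textbf{occupied} if it carries a nonzero symbol.

\subsection{Entropy}

Logarithms are in base two. For a nonempty box $B\subset\Z^d$, put $h_B=\frac1{\#B}\log\#\L_B(\Sigma)$, and write $h_n$ when $B$ is a cube of side $n$. Covering a cube of side $N$ by $\lceil N/n\rceil^d$ cubes of side $n$ shows that $\limsup_N h_N\le h_n$. This justifies the definition of the \textbf{entropy}:
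\[\h(\Sigma)=\lim_n h_n=\inf_n h_n.\]

\subsection{Irreducibility}

Distances and diameters $\delta(\cdot)$ are measured in the maximum norm.

\begin{definition}
A subshift is \textbf{$f$-irreducible} if two admissible patterns are restrictions of a common configuration of the subshift whenever their supports $\U,\V$ are nonempty, disjoint, and satisfy
\begin{equation}\label{eq:far}
\dist(\U,\V)\ge f\big(\max(\delta(\U),\delta(\V))\big).
\end{equation}
It is \textbf{$f$-block gluing} if this holds whenever $\U$ and $\V$ are cubes of the same size.
\end{definition}

For nondecreasing $f$ with $f(0)\ge1$, disjointness follows from \eqref{eq:far}. We state it to avoid a degenerate reading when $f(0)=0$, where the choice $\U=\V=\{0\}$ would force the subshift to be a single point.

\subsection{Computability}

A real number is \textbf{computable} if an algorithm approximates it to any requested precision. It is \textbf{$\Pi_1$-computable} if it is the infimum of a computable sequence of rationals, which can be taken nonincreasing. If $K\subset\{1,2,\dots\}$ is computably enumerable and undecidable, then $1-\sum_{k\in K}4^{-k}$ is $\Pi_1$-computable and not computable.

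A series $\sum b_n$ of nonnegative terms \textbf{converges at a computable rate} if from $t$ one can compute $\nu(t)$ such that $\sum_{n\ge\nu(t)}b_n\le2^{-t}$.

A subshift is \textbf{decidable} if some program decides which patterns are admissible. An algorithm \textbf{computes the entropy} on a class of decidable subshifts if, given the alphabet and such a program for a member $\Sigma$ of the class, and given $t\in\N$, it returns a rational within $2^{-t}$ of $\h(\Sigma)$.

\section{Computability of the entropy}

Throughout this section, $f:\N\to\N$ is nondecreasing.

\subsection{The general upper bound}

The following observation is folklore.

\begin{proposition}\label{prop:pi1}
The entropy of a decidable subshift is nonnegative and $\Pi_1$-computable.
\end{proposition}

\begin{proof}
By counting admissible patterns, compute a rational $r_n\in[h_n,h_n+2^{-n}]$. Then $\inf_n r_n=\h(\Sigma)$, which is nonnegative since $\Sigma\ne\emptyset$.
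\end{proof}

\subsection{Under the threshold}

\begin{theorem}\label{thm:under}
If $\sum f(n)/n^2$ converges at a computable rate, then some algorithm computes the entropy of $f$-block gluing, and hence of $f$-irreducible, decidable $\Z^d$-subshifts.
\end{theorem}

\begin{proof}
Let $B$ be a box with sides of length $n$ or $2n$, cut across a side of length $2n$ into two halves $B_1,B_2$. Let $B_2'$ be what remains of $B_2$ after deleting the $f(2n)$ layers closest to $B_1$. At most $\#B\cdot f(2n)/(2n)$ sites are deleted.

Any admissible patterns on $B_1$ and $B_2'$ can be glued. This is trivial if $B_2'$ is empty. Otherwise, extend them to admissible patterns on cubes of side $2n$, growing away from each other in the direction across the cut; these cubes are at distance greater than $f(2n)$. Hence
\[(\#\L_{B_1})^2=\#\L_{B_1}\cdot\#\L_{B_2}\le\#\L_{B_1}\cdot\#\L_{B_2'}\cdot q^{\#B\cdot f(2n)/(2n)}\le\#\L_B\cdot q^{\#B\cdot f(2n)/(2n)},\]
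that is, $h_{B_1}\le h_B+\frac{f(2n)}{2n}\log q$. Doubling the $d$ sides of a cube one at a time gives $h_n\le h_{2n}+d\,\frac{f(2n)}{2n}\log q$. Summing along the powers of two,
\[0\le h_{2^k}-\h(\Sigma)\le d\log q\sum_{j>k}\frac{f(2^j)}{2^j}\le 2d\log q\sum_{n\ge2^{k+1}}\frac{f(n)}{n^2}.\]
The last step uses the monotonicity of $f$ and $\sum_{2^j\le n<2^{j+1}}n^{-2}\ge2^{-j-1}$. Given $t$, the rate of convergence provides a $k$ for which the right-hand side is at most $2^{-t-1}$. The algorithm counts $\L_{2^k}(\Sigma)$ and returns $h_{2^k}$ to within $2^{-t-1}$.
\end{proof}

\subsection{Above the threshold}

\begin{theorem}\label{thm:above}
Suppose that $f$ is computable and $\sum f(n)/n^2=+\infty$. For all $d\ge1$ and $q\ge2$, every $\Pi_1$-computable $\alpha\in[0,\log q]$ is the entropy of a decidable $f$-irreducible subshift of $\A^{\Z^d}$.
\end{theorem}

Since $q$ is arbitrary, this theorem and Proposition~\ref{prop:pi1} give the set of entropies announced in the Main Theorem. One of these entropies is not computable, so no algorithm computes the entropy on the class.

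We fix $f$, $q$ and $\alpha$ as in the theorem, and take $d=1$ until Section~\ref{sec:dim}.

\subsubsection{The subshift}

The number $\rho=\alpha/\log q\in[0,1]$ is $\Pi_1$-computable. Choose computable rationals $1=\rho_0\ge\rho_1\ge\cdots$ converging to $\rho$, and put $a_n=\lceil2^n\rho_n\rceil$. Then
\[a_0=1,\qquad a_{n+1}\le2a_n,\qquad a_n/2^n\ge\rho,\qquad a_n/2^n\longrightarrow\rho.\]
Define sets $\Z=P_0\supset P_1\supset\cdots$, with $P_n$ a union of $a_n$ residue classes modulo $2^n$, as follows: $P_n$ consists of $2a_n$ classes modulo $2^{n+1}$, and $P_{n+1}$ keeps the first $a_{n+1}$ of them. A set of integers \textbf{fits in} $P_n$ if it is contained in a translate of $P_n$.

The \textbf{gaps} of a finite set of integers are the differences between its consecutive elements.

\begin{definition}
For $n\ge1$, an \textbf{$n$-chain} is a set of $2n+1$ integers whose gaps are all less than $f(n)$. Let $\Sigma$ be the set of configurations of $\A^\Z$ that obey the following rule:
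\begin{equation}\label{rule}
\text{for every $n\ge1$, every $n$-chain of occupied sites fits in $P_n$.}\tag{R}
\end{equation}
\end{definition}

The rule applies to all sets of $2n+1$ occupied sites, whether or not other occupied sites lie between them. It is translation-invariant, every violation involves finitely many sites, and the zero configuration obeys it. So $\Sigma$ is a subshift.

\subsubsection{Decidability and irreducibility}

\begin{lemma}\label{lem:irr}
A pattern is admissible for $\Sigma$ if and only if it obeys \eqref{rule}. The subshift $\Sigma$ is decidable and $f$-irreducible.
\end{lemma}

\begin{proof}
The rule passes to restrictions, and a pattern that obeys it can be completed with zeros into a configuration of $\Sigma$. To check the rule on a pattern, one tests finitely many sets of sites, each against the finitely many translates of some $P_n$. Since $f$ and $(P_n)$ are computable, $\Sigma$ is decidable.

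Take admissible patterns on disjoint supports $\U,\V$ satisfying \eqref{eq:far}, and let $W$ be an $n$-chain of occupied sites in their union. One of $\U,\V$ contains at least $n+1$ points of $W$, so it has diameter at least $n$. Thus $\dist(\U,\V)\ge f(n)$, and two consecutive points of $W$ always lie in the same support. It follows that $W\subset\U$ or $W\subset\V$, so $W$ fits in $P_n$. The union of the two patterns is therefore admissible.
\end{proof}

\subsubsection{Scattered sets have zero density}

The next lemma is the only place where the divergence of the series is used. For $L\ge1$, call a finite set $E\subset\Z$ \textbf{$L$-scattered} if, for every $n\ge L$, any $2n+1$ consecutive elements of $E$ have a gap of size at least $f(n)$. Let $e_L(N)$ be the largest cardinality of an $L$-scattered subset of $\llbracket0,N-1\rrbracket$.

\begin{lemma}\label{lem:scattered}
For every $L\ge1$, we have $e_L(N)/N\to0$ as $N\to\infty$.
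\end{lemma}

\begin{proof}
Take an $L$-scattered subset of $\llbracket0,N-1\rrbracket$ with $r+1=e_L(N)$ elements, and sort its gaps as $t_1\ge\dots\ge t_r$. Let $n\ge L$. Reading the set from left to right, we find $\lfloor r/(2n)\rfloor$ disjoint runs of $2n$ successive gaps, and each run contains a gap of size at least $f(n)$. So $t_j\ge f(n)$ whenever $j\le r/(2n)$.

Apply this to the indices $j$ with $\frac r{2n+2}<j\le\frac r{2n}$, of which there are at least $\frac r{2n(n+1)}-1$. These ranges are disjoint for different $n$, so for every $M\ge L$,
\[N\ge\sum_{j=1}^r t_j\ge r\,S_M-\sum_{n=L}^Mf(n),\qquad\text{where }S_M=\sum_{n=L}^M\frac{f(n)}{2n(n+1)}.\]
Hence $\limsup_N e_L(N)/N\le1/S_M$ whenever $S_M>0$, and $S_M\to\infty$ by hypothesis.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:above} for $d=1$}

In view of Lemma~\ref{lem:irr}, only the entropy remains to be determined.

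\begin{lemma}
$\h(\Sigma)=\rho\log q=\alpha$.
\end{lemma}

\begin{proof}
\textbf{Lower bound.} The set $P_N$ has density at least $\rho$. By averaging, one of its translates meets $\llbracket0,N-1\rrbracket$ in at least $\rho N$ sites. Write arbitrary symbols on these sites and zeros on the others. The resulting word obeys \eqref{rule}, because an $n$-chain in $\llbracket0,N-1\rrbracket$ has $n\le N$, and $P_N\subset P_n$. Hence $\#\L_N(\Sigma)\ge q^{\rho N}$.

\medskip\noindent
\textbf{Upper bound.} Fix $k\ge1$ and put $L=2^k$. Cut an admissible word of length $N=mL$ into $m$ cells of length $L$. A cell is \emph{good} if its set of occupied sites fits in $P_k$, and \emph{bad} otherwise. Let $E$ be the set of occupied sites that lie in bad cells.

We claim that $E$ is $L$-scattered. Let $W$ consist of $2n+1$ consecutive elements of $E$, with $n\ge L$, and consider the bad cell containing the middle element of $W$. Its occupied sites are consecutive in $E$ and there are at most $L\le n$ of them, so they all belong to $W$. Thus $W$ does not fit in $P_k$, nor in its subset $P_n$. By \eqref{rule}, $W$ is not an $n$-chain, which proves the claim.

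Every bad cell contains an element of $E$, so there are at most $e_L(N)$ bad cells. To describe the word, label each cell either as bad or with one of the at most $L$ translates of $P_k$ containing its occupied sites. Once the labels are chosen, there remain $a_k$ symbols to specify in each good cell and $L$ in each bad cell. Therefore
\[\#\L_N(\Sigma)\le(L+1)^m\,q^{\,ma_k+L\,e_L(N)}.\]
Take logarithms, divide by $N$ and let $m\to\infty$. By Lemma~\ref{lem:scattered},
\[\h(\Sigma)\le\frac{\log(2^k+1)}{2^k}+\frac{a_k}{2^k}\log q.\]
The right-hand side tends to $\rho\log q$ as $k\to\infty$.
\end{proof}

\subsubsection{Proof for $d\ge2$}\label{sec:dim}

Let $\Sigma'\subset\A^{\Z^d}$ consist of the configurations whose rows, in the direction of the first axis, all belong to $\Sigma$. A pattern is admissible for $\Sigma'$ exactly when each of its rows is admissible for $\Sigma$. So $\Sigma'$ is decidable, and $\#\L_n(\Sigma')=(\#\L_n(\Sigma))^{n^{d-1}}$ gives $\h(\Sigma')=\alpha$. If $\U,\V$ satisfy \eqref{eq:far}, then so do their intersections with any row that meets both, since $f$ is nondecreasing. Gluing row by row shows that $\Sigma'$ is $f$-irreducible. This completes the proof of Theorem~\ref{thm:above} and of the Main Theorem.\qed

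\begin{remark}\label{rem:computable}
Theorem~\ref{thm:above} fails for some noncomputable $f$. Choose $b:\N\to\N$ that eventually exceeds every computable function and satisfies $b(n)\ge2n$. Put $n_0=1$ and $n_{k+1}=b(n_k)$. Let $f(0)=1$, and $f(n)=n_k$ for $n_k\le n<n_{k+1}$. Each range $n_k\le n<2n_k$ contributes at least $1/4$ to $\sum f(n)/n^2$, so the series diverges.

Let $X$ be a decidable $f$-irreducible subshift, and suppose that it is not $c$-irreducible for any constant $c$. Given $c$, an exhaustive search then finds two admissible patterns, on disjoint supports at distance at least $c$, that cannot be glued. The larger of their diameters is a computable function $g(c)$, and $f(g(c))>c$ by $f$-irreducibility. For $c=n_k$ this gives $g(n_k)\ge n_{k+1}=b(n_k)$ for all $k$, which is impossible. So $X$ is $c$-irreducible for some constant $c$, and $\h(X)$ is computable by Theorem~\ref{thm:under}.
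\end{remark}

\section{Conclusion}

Above the threshold, the two requirements on the subshift can be met separately: the definition of a chain ensures irreducibility, and the sets $P_n$ determine the entropy. The construction also realizes every $\Pi_1$-computable value allowed by a given alphabet. Two cases remain outside its scope, as they do in \cite{GH}.
\begin{itemize}
\item The Main Theorem says nothing when $\sum f(n)/n^2$ converges, but not at a computable rate.
\item The rule \eqref{rule} has unbounded range, so it does not locate the threshold for subshifts of finite type. In dimension two, linearly block gluing subshifts of finite type realize all nonnegative $\Pi_1$-computable entropies \cite{GS}. Salo and T\"orm\"a \cite{ST} ask whether sublinear gaps suffice.
\end{itemize}

\end{document}
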